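\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rel}{Rel}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\coh}{{\rm H}}
\newcommand{\HC}{{\rm HC}}
\newcommand{\Nic}{\mathcal{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

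\title[Nichols algebras and the graded Lie structure]
{Nichols algebras and the graded Lie structure of Hopf algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cohomology of a Hopf algebra carries a Gerstenhaber bracket, which controls
Hopf 2-cocycles. This bracket is zero for quasitriangular Hopf algebras, and it has
been asked whether it remains zero without that hypothesis. We prove that it is zero
for the skew group algebra of any complex Nichols algebra over a finite group, and
for all of its cocycle deformations. This answers the question for every finite
dimensional complex pointed Hopf algebra with abelian group of grouplike elements,
and for its dual. We also show that cocycle deformation of these algebras preserves
the Betti numbers of the associated graded Hopf algebra, and that every Hochschild
2-cocycle with trivial coefficients integrates to a Hopf 2-cocycle. Finally, we show
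that all liftings of a Nichols algebra are cocycle deformations, provided no minimal
relation has the same Yetter--Drinfeld type as a generator.
\end{abstract}

\section{Introduction}

Let $A$ be a Hopf algebra over $\CC$. Its cohomology
$\coh^\bullet(A,\CC)=\Ext^\bullet_A(\CC,\CC)$ embeds in the Hochschild cohomology of
$A$ and is closed under the Gerstenhaber bracket~\cite{FS}. The resulting graded Lie
algebra governs Hopf 2-cocycles, which deform the product of $A$ and leave its
coproduct alone. Many important Hopf algebras arise this way from a skew group
algebra $\Nic(V)\#G$, where $G$ is a finite group and $\Nic(V)$ is a {\em Nichols
algebra}. Small quantum groups are examples. Nichols algebras include polynomial
rings, exterior algebras, and the positive parts of small quantum groups, and they
are the building blocks in the classification of pointed Hopf algebras~\cite{AS}.

The bracket on $\coh^\bullet(A,\CC)$ is zero when $A$ is quasitriangular, by work of
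Farinati and Solotar~\cite{FS}, Taillefer~\cite{Taillefer}, and
Hermann~\cite{Hermann}. These results raise the question of whether the hypothesis is
needed; see~\cite{KW}. Coordinate rings of group schemes give nonzero brackets in
infinite dimension or in positive characteristic (Remark~\ref{sharp}), so the case
of interest is that of finite dimensional Hopf algebras in characteristic zero.
Karada\u{g} and Witherspoon~\cite{KW} proved that the bracket is zero for quantum
elementary abelian groups, a class containing the Taft algebras. We know of no more
general result. In Section~\ref{sec:zero} we prove the following, for any finite
group $G$ and any finite dimensional Yetter--Drinfeld module $V$ over $G$. The
algebra $\Nic(V)$ may be infinite dimensional.

\medskip
\noindent{\bf Theorem~\ref{zerobracket}.}
{\em Let $L$ be any cocycle deformation of $\Nic(V)\#G$. Then the Gerstenhaber
bracket on $\coh^\bullet(L,\CC)$ is zero, and
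$\coh^p(L,\CC)\cong\coh^p(\gr L,\CC)$ for all $p$.}
\medskip

\noindent
Together with structure theorems of Angiono~\cite{Angiono} and of Angiono and
Garc\'ia Iglesias~\cite{AG}, this settles the question for the best understood class
of nonsemisimple Hopf algebras:

\medskip
\noindent{\bf Corollary~\ref{abelian}.}
{\em Let $L$ be a finite dimensional pointed Hopf algebra over $\CC$ whose group of
grouplike elements is abelian. Then the brackets on $\coh^\bullet(L,\CC)$ and on
$\coh^\bullet(L^*,\CC)$ are zero.}
\medskip

A zero bracket removes only the first obstruction to deformation. The higher
obstructions matter in the construction of {\em liftings}, that is, of Hopf algebras
$L$ with $\gr L\cong\Nic(V)\#G$. Masuoka~\cite{Masuoka} and Grunenfelder and
Mastnak~\cite{GM} realized large families of liftings as cocycle deformations.
Andruskiewitsch, Angiono, Garc\'ia Iglesias, Masuoka, and Vay~\cite{AAGMV} proposed
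a general strategy and asked whether all liftings arise this way. Their strategy
requires one to show that certain algebras, defined by deforming the relations of
$\Nic(V)$, do not collapse. This has been checked one family at a time, for
instance in~\cite{AG} for all finite dimensional Nichols algebras of diagonal type,
with the help of a computer. We show in Section~\ref{sec:lift} that there is never
an obstruction.

\medskip
\noindent{\bf Theorems~\ref{integrate} and~\ref{liftings}.}
{\em Every class in $\coh^2(\Nic(V)\#G,\CC)$ integrates to a Hopf 2-cocycle. If the
module of minimal relations of $\Nic(V)$ has no Yetter--Drinfeld summand in common
with $V$, then every lifting of $\Nic(V)\#G$ is a cocycle deformation.}
\medskip

We do not decide whether the bracket is zero for {\em all} finite dimensional complex
Hopf algebras. Nor do we decide whether the hypothesis on relations holds for all
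finite dimensional Nichols algebras.

One reduction step uses a map of Shepler and Witherspoon~\cite{SW}. They carry
the bracket on a skew group algebra $R\#G$ to invariant cochains on $R$ by an
explicit map $\Theta^*$. They then move it to a better resolution, using the
uniqueness of comparison maps on cohomology. For polynomial rings, quantum partial
differentiation makes this transfer computable and yields zero bracket theorems. We
also change resolutions. A Nichols algebra need not have a Koszul resolution; we use
a resolution that serves all braided bialgebras at once. Quantum partial
differentiation is injective on this resolution. That fact lets us move Connes'
operator, which determines the bracket, to a configuration space, where it vanishes
by Hodge theory.

Two further ideas are borrowed. The dictionary between braided bialgebras and perverse
sheaves is due to Kapranov and Schechtman~\cite{KS1,KS2,KS3}. The passage from
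degeneration of a cyclic spectral sequence to unobstructedness follows the
Bogomolov--Tian--Todorov pattern, as in~\cite{Ran,KKP}, and uses Getzler's
connection~\cite{Getzler}.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:skew} transfers the bracket from $R\#G$ to $R$.
Section~\ref{sec:universal} introduces the universal resolution. In
Section~\ref{sec:sector} we put a cyclic structure on it and relate that structure
to the bracket. Section~\ref{sec:config} contains the comparison with configuration
space. Sections~\ref{sec:zero} and~\ref{sec:lift} give the main results.

\section{Preliminary material}\label{sec:prelim}

We work over $\CC$, and $G$ is a finite group. We write ${}^gx$ for the action of
$g$ on $x$. If $G$ acts on an algebra $R$, we write $r\overline g$ for the element
$r\ot g$ of the skew group algebra $R\#G$.

\subsection*{Nichols algebras}
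A {\bf Yetter--Drinfeld module} is a $G$-module $X=\bigoplus_{g}X_g$ with
${}^hX_g=X_{hgh^{-1}}$. These modules form a braided category. Its braiding and
twist are given, for $x$ in $X_g$, by
$$c(x\ot y)={}^gy\ot x,\qquad \theta(x)={}^gx,$$
and they satisfy $\theta_{X\ot Y}=c^2(\theta_X\ot\theta_Y)$.

Fix a finite dimensional Yetter--Drinfeld module $V$. The {\bf Nichols algebra}
$R=\Nic(V)$ is the graded braided Hopf algebra $\bigoplus_{n\ge0}R_n$, with
$R_0=\CC$ and $R_1=V$, characterized by two conditions~\cite{AS}:
\begin{equation}\label{nichols}
\text{$m:V^{\ot n}\to R_n$ is onto}\quad\text{and}\quad
\text{$\Delta:R_n\to V^{\ot n}$ is one-to-one.}
\end{equation}
Here $m$ and $\Delta$ are the iterated product and coproduct. We call $n$ the
{\bf weight}.

Given a basis $\{v_i\}$ of $V$, the component $\sum_i v_i\ot\partial_if$ of
$\Delta f$ defines the {\bf quantum partial derivatives} $\partial_i$. The second
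condition in~(\ref{nichols}) says that only constants are killed by all of them. For
example, if $V=\CC v$ and $c(v\ot v)=q\,v\ot v$, then $\partial v^k=[k]_q\,v^{k-1}$,
which is the operator used in~\cite{SW}.

Set $A=R\#G$. This is a Hopf algebra in which $\overline g$ is grouplike and
$\Delta v=v\ot1+\overline g\ot v$ for $v$ in $V_g$. The braid group $B_n$ acts on
$V^{\ot n}$ {\em through a finite quotient}. Indeed, on each summand
$V_{g_1}\ot\cdots\ot V_{g_n}$ a braid acts by an element of $G^n$ followed by a
permutation of the factors.

\subsection*{Cohomology and cocycle deformations}
Let $C^p(A)$ be the space of right $A$-colinear maps $A^{\ot p}\to A$. Composing with
the counit $\ep$ identifies it with $\Hom_\CC(A^{\ot p},\CC)$. The space
$C^\bullet(A)$ is closed under inserting one cochain into another, and so under the
Gerstenhaber bracket. With differential $[m,-]$ it computes $\coh^\bullet(A,\CC)$,
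and this defines the {\bf bracket} on $\coh^\bullet(A,\CC)$. We always use normalized
chains and cochains.

A {\bf Hopf 2-cocycle} is a convolution invertible functional $\sigma$ on $A\ot A$
such that
$$m_\sigma(a\ot b)=\sigma(a_1,b_1)\,a_2b_2$$
is an associative product with unit $1$. The {\bf cocycle deformation} $A^\sigma$ is
the coalgebra $A$ with product $\sigma(a_1,b_1)\,a_2b_2\,\sigma^{-1}(a_3,b_3)$. It is
a Hopf algebra.

\begin{lemma}\label{twisted}
As a graded Lie algebra, $\coh^\bullet(A^\sigma,\CC)$ is the cohomology of
$C^\bullet(A)$ with differential $[m_\sigma,-]$.
\end{lemma}

\begin{proof}
The maps $x\ot y\mapsto x_0\ot y_0\,\sigma(x_1,y_1)$ make the identity functor a
monoidal equivalence between right comodules over $A^\sigma$ and over $A$. It takes
the algebra $A^\sigma$ to the algebra $(A,m_\sigma)$. Hence it identifies their
colinear cochains, compatibly with insertions.
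\end{proof}

\section{Cohomology of Hopf skew group algebras}\label{sec:skew}

We first remove the group from the cochains. The tensor product of two right
comodules over the braided Hopf algebra $R$ has coaction
\begin{equation}\label{diagonal}
\rho_{X\ot Y}=(1\ot1\ot m)(1\ot c_{R,Y}\ot1)(\rho_X\ot\rho_Y).
\end{equation}
The map $c_{R,Y}$ uses only the $G$-action on $Y$. So a tensor product of $G$-linear
colinear maps is again colinear.

Let $C^p_G(R)$ be the space of $G$-linear, $R$-colinear maps $R^{\ot p}\to R$. By the
previous remark it is closed under insertions. The counit identifies it with
$\Hom_G(R^{\ot p},\CC)$. We say a cochain has {\bf weight} $k$ if it lowers weight by
$k$. Every cochain is a possibly infinite sum of cochains of weights $k\geq0$.
Following~\cite{SW}, set
$$\Theta^*(f)(r_1\overline g_1\ot\cdots\ot r_p\overline g_p)
=f(r_1\ot{}^{g_1}r_2\ot\cdots\ot{}^{g_1\cdots g_{p-1}}r_p)\,
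\overline{g_1\cdots g_p}\,.$$

\begin{prop}\label{theta}
The map $\Theta^*$ embeds $C^\bullet_G(R)$ in $C^\bullet(A)$ as a differential graded
Lie subalgebra. It is a quasi-isomorphism in each weight.
\end{prop}

\begin{proof}
Identify $A\ot_{\CC G}\cdots\ot_{\CC G}A$ with $R^{\ot p}\ot\CC G$. Then $\Theta^*f$
is $f\ot1$, and so $\Theta^*$ commutes with insertions and takes the product of $R$
to that of $A$.

Write the $R$-coaction on $z$ in $R^{\ot p}$ as $\sum z_0\ot z_1$, with $z_1$ in
$R_{g}$ for some $g$ depending on the term. The $A$-coaction on $z\ot\overline h$ is
then $\sum(z_0\ot\overline{gh})\ot z_1\overline h$. Thus $f\ot1$ is $A$-colinear.

By~\cite[Section~3]{SW}, $\Theta^*$ is induced by a chain map between projective
resolutions of the bimodule $A$. Taking coefficients in $\CC$ gives the last claim.
\end{proof}

\section{A universal bar resolution}\label{sec:universal}

We now study the bar complexes of all braided bialgebras together. Let $\fB$ be the
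$\CC$-linear braided monoidal category freely generated by a graded bialgebra
$\sa=(\sa_k)_{k\geq0}$ with $\sa_0$ the unit object~\cite{KS3}. Its objects are the
products $\sa_\alpha=\sa_{\alpha_1}\ot\cdots\ot\sa_{\alpha_p}$, indexed by
compositions $\alpha$. Its morphisms are generated by $m$, $\Delta$, and $c^{\pm1}$.

Fix $n\geq1$, and let $\fB_n$ be the full subcategory on the compositions of $n$. A
{\bf module} is a linear functor $F$ from $\fB_n$ to vector spaces, and we write
$F(\alpha)$ for $F(\sa_\alpha)$. The space $F(1^n)$ is a representation of $B_n$. The
{\bf bar complex} of $F$ has in degree $p$ the sum of the $F(\alpha)$ over all
$\alpha$ with $p$ parts. Its differential is the alternating sum of the products of
adjacent factors. We write $\coh_p(F)$ for its homology. For example, $R$ defines a
module
$$F_R(\alpha)=R_{\alpha_1}\ot\cdots\ot R_{\alpha_p},
\qquad\text{with}\qquad \coh_p(F_R)=\Tor^R_p(\CC,\CC)_n .$$

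The modules $Q_\alpha=\Hom_\fB(\sa_\alpha,-)$ are projective generators. They have
the following normal form, a braided version of one in~\cite{Lack}.

\begin{lemma}\label{normalform}
The space $Q_\alpha(\beta)$ has a basis consisting of the composites
$$\sa_\alpha\stackrel{\Delta}{\longrightarrow}\sa_{\alpha'}
\stackrel{b}{\longrightarrow}\sa_{\beta'}\stackrel{m}{\longrightarrow}\sa_\beta,$$
where $\alpha'$ refines $\alpha$, $\beta'$ refines $\beta$, and $b$ is a braid
carrying the parts of $\alpha'$ to those of $\beta'$.
\end{lemma}

\begin{proof}
The bialgebra axiom and naturality of $c$ move all coproducts to the start of a
morphism and all products to the end. So these composites span.

Let $\fC$ be the braided category whose morphisms have as basis the formal composites
$b\circ\Delta$, composed by cabling. It contains a graded coalgebra $\mathsf c$. In
the additive envelope of $\fC$, the tensor algebra $\mathsf t$ on the positive part
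of $\mathsf c$ is a graded bialgebra, with coproduct extended multiplicatively. It
therefore defines a functor out of $\fB$, and $\mathsf t_\beta$ is the sum of the
$\mathsf c_{\beta'}$ over all refinements $\beta'$ of $\beta$. Restricted to the
summand $\mathsf c_\alpha$ of $\mathsf t_\alpha$, the composite
$m\circ b\circ\Delta$ becomes $b\circ\Delta$, with values in $\mathsf c_{\beta'}$.
These maps are linearly independent.
\end{proof}

We call the parts of $\alpha'$ the {\bf strands} of a basis element. Note that
$Q_\alpha(1^n)$ is a free $\CC B_n$-module of rank one.

\begin{prop}\label{barQ}
We have $\coh_1(Q_{(n)})=\CC$, and all other groups $\coh_p(Q_\alpha)$ are zero.
Hence $\coh_{j+1}$ is the $j$-th left derived functor of $\coh_1$.
\end{prop}

\begin{proof}
The bar differential changes only $\beta$. So the bar complex is a direct sum of
subcomplexes, one for each $(\alpha',b)$. If there are $j$ strands, the subcomplex
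has a basis indexed by the subsets of the $j-1$ cuts of $\beta'$. It is the augmented
chain complex of a simplex, and it is exact unless $j=1$. The case $j=1$ occurs only
for the identity map of $\sa_n$.
\end{proof}

The next lemma says that iterated quantum differentiation is injective on the
universal modules, just as it is on a Nichols algebra.

\begin{lemma}\label{injective}
The map $\Delta:Q_\alpha(\beta)\to Q_\alpha(1^n)$ is injective for all $\alpha$ and
$\beta$.
\end{lemma}

\begin{proof}
Fix a factor $\sa_k$ of $\sa_\beta$ with $k\geq2$. Let $\Delta'$ be the sum of the
coproducts $\sa_k\to\sa_i\ot\sa_{k-i}$, for $0<i<k$, applied to that factor. By
coassociativity and downward induction on the number of parts of $\beta$, it
suffices to show that $\Delta'$ is injective.

Suppose $f\neq0$ and $\Delta'f=0$. Let $j$ be the least number of strands in a basis
element occurring in $f$. For each basis element, let $r$ be the number of strands
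entering the chosen factor. Under $\Delta'$, each of these $r$ strands goes left,
goes right, or splits in two.

First fix $r\geq2$. Consider the terms of $\Delta'f$ with $j$ strands in all, of
which one enters the left new factor and $r-1$ enter the right one. They come only
from terms of $f$ with $j$ strands and this value of $r$. They are obtained by
multiplying those terms by $1$ plus a sum of nontrivial positive braids. This
operator is injective, as one sees by grading braids by exponent sum. Hence every
term of $f$ with $j$ strands has $r=1$.

Now consider the terms of $\Delta'f$ with $j+1$ strands, of which exactly one enters
each new factor. Let $c$ be the crossing of these two strands at the end of the
braid. The terms in question add up to $x+(1+c)y$. Here $x$ comes from the terms of
$f$ with $j$ strands, by doubling a strand, and $y$ comes from those with $j+1$
strands and $r=2$.

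Doubling takes distinct basis elements to distinct basis elements, and in these the
two marked strands have algebraic crossing number zero. The map $c$ raises this
crossing number by one. So each orbit of $\langle c\rangle$ on the basis meets the
support of $x$ at most once. The alternating sum of coefficients along an orbit kills
$(1+c)y$. It follows that $x=0$, and so $f$ has no term with $j$ strands. This is a
contradiction.
\end{proof}

Since $\sa$ is connected and graded, it has an invertible antipode $S$ in $\fB$. It
satisfies $Sm=mc(S\ot S)$ and $\Delta S=(S\ot S)c\Delta$. Therefore the rules
$$T_{\sa_k}=S^2,\qquad T_{X\ot Y}=c^2(T_X\ot T_Y)$$
define an automorphism $T$ of the identity functor of $\fB$. It acts on every module.
On $F(1^n)$ it acts as the full twist in $B_n$.

\begin{cor}\label{center}
\begin{itemize}
\item[(a)] An endomorphism of the identity functor on modules is zero if it is zero
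on every $F(1^n)$.
\item[(b)] If $n\geq2$, then $T-1$ is injective on $Q_\alpha$.
\item[(c)] $T$ acts trivially on $\coh_p(F)$ for every module $F$.
\end{itemize}
\end{cor}

\begin{proof}
In (a), the endomorphism vanishes on each $Q_\alpha$ by Lemma~\ref{injective}, and
these modules generate. Part (b) also follows from that lemma, because the full twist
minus $1$ is not a zero divisor in $\CC B_n$. For (c), note that $S=-1$ on the space
$\coh_1(F)$ of indecomposables. So $T$ is the identity on $\coh_1$, and hence on its
derived functors.
\end{proof}

\section{Brackets and a twisted sector}\label{sec:sector}

In this section we put a cyclic structure on the bar complex of any module with
$T=1$. For $R$, we then recognize it inside one twisted sector of a Hochschild
complex, where it computes the bracket. Closely related cyclic structures appear
in~\cite{AM,KP}.

\subsection*{Rotation}
We write $\sa^{\ot p}$ for the weight $n$ part of the tensor power, a finite direct
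sum of objects of $\fB_n$. For $X=\sa^{\ot p}$, define
$$\tau=(T^{-1}\ot1)\,c^{-1}_{\sa,X}:\ X\ot\sa\longrightarrow\sa\ot X .$$
Let the faces $d_0,\ldots,d_{p-1}$ on $\sa^{\ot(p+1)}$ multiply adjacent factors, let
$d_p=d_0\tau$, and let the degeneracies insert the unit. By naturality of $c$ and the
identity $T^{-1}m=mc^{-2}(T^{-1}\ot T^{-1})$, these maps satisfy all the relations
of a cyclic object, except that $\tau^{p+1}=T^{-1}$.

For a module $F$, let $M_p(F)\subset F(\sa^{\ot(p+1)})$ be the space of coinvariants
for the coaction~(\ref{diagonal}).

\begin{prop}\label{cyclic}
The spaces $M_p(F)$ are preserved by the faces, the degeneracies, and $\tau$. The map
$\ep\ot1$ identifies $M_\bullet(F)$ with the simplicial bar construction
$F(\sa^{\ot\bullet})$.
\end{prop}

\begin{proof}
The isomorphism $(1\ot m)(\rho_X\ot1)$ of $X\ot\sa$ turns the diagonal coaction into
the coaction on the last factor alone. So $M_p(F)$ is the image of
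$\nu'=(1\ot S)\rho_X$. Set
$$\nu=\tau\nu'=(S^{-1}\ot1)\,c^{-1}_{\sa,X}\,\rho_X .$$
We claim that the image of $\nu$ is coinvariant.

Label the outputs of the threefold coaction on $X$ by $x_0,x_1,x_2,x_3$. We have
$\Delta S^{-1}=(S^{-1}\ot S^{-1})c^{-1}\Delta$. So $(\Delta\ot\rho_X)\nu$ brings
these outputs to the order $x_3,x_2,x_0,x_1$ by negative crossings and applies
$S^{-1}$ to $x_3$ and $x_2$. The positive crossing in~(\ref{diagonal}) cancels the
crossing of $x_2$ with $x_0$. What remains on the strands $x_1,x_2$ is
$m(S^{-1}\ot1)c^{-1}\Delta$, which is the counit followed by the unit. Thus
$\rho_{\sa\ot X}\,\nu=\nu\ot1$, proving the claim.

Hence $\tau$ preserves $M_p(F)$. It is bijective there, since $\tau^{p+1}=T^{-1}$ is.
So $M_p(F)$ is the image of $\nu$. The degeneracies and the faces $d_i$ with $i<p$
are colinear, and $d_p=d_0\tau$, so they too preserve coinvariants. Finally,
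$(\ep\ot1)\nu=1$, and $\ep\ot1$ takes faces and degeneracies to those of the bar
construction.
\end{proof}

If $T=1$ on $F$, then $M_\bullet(F)$ is a cyclic vector space, and it is an exact
functor of $F$. We write $\HC^p(F)$ for its cyclic cohomology and $\coh^p(F)$ for the
dual of $\coh_p(F)$. Both are $\delta$-functors, and Connes' exact sequence gives a
morphism
\begin{equation}\label{connes}
\HC^p(F)\longrightarrow\coh^p(F).
\end{equation}
It is an isomorphism for $p=1$, since the bar complex is zero in degree $0$.

\subsection*{The twisted sector}
Let $\phi$ be the automorphism of $R$ extending the twist $\theta$ of $V$. It has
finite order and respects all the structure of $R$. The map $\theta T^{-1}$ is an
algebra automorphism of $R$ agreeing with $\phi$ on $V$. Therefore
\begin{equation}\label{phi}
\theta T^{-1}=\phi^{\ot p}\quad\text{on }R^{\ot p}.
\end{equation}
On $G$-invariant tensors we have $\theta=1$, and so $T^{-1}=\phi^{\ot p}$.

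Let $F_n$ be the module of vectors in $F_R$ fixed by both $G$ and $\phi$. It is a
direct summand of $F_R$, and $T=1$ on it. Set
$$M=\CC\oplus\bigoplus_{n\geq1}M_\bullet(F_n),\qquad \cO=C_G^\bullet(R)^\phi,$$
with the first summand of $M$ in degree and weight $0$. By Proposition~\ref{cyclic},
$\cO$ is the dual complex of $M$. By Corollary~\ref{center}(c), $\phi$ acts trivially
on the cohomology of $C_G^\bullet(R)$. With Proposition~\ref{theta}, this gives:

\begin{lemma}\label{model}
The inclusion $\Theta^*:\cO\to C^\bullet(A)$ of differential graded Lie algebras is a
quasi-isomorphism in each weight.
\end{lemma}

On $M$ the rotation takes a familiar form. For $y$ in $R_g$ we have
$\tau(x\ot y)=T^{-1}y\ot{}^{g^{-1}}x$. By~(\ref{phi}), acting on this by $g$ gives
$\phi(y)\ot x$. Two $G$-linear maps that agree on $G$-coinvariants also agree on
$G$-invariants. So on $M$,
$$\tau(r_0\ot\cdots\ot r_p)=\phi(r_p)\ot r_0\ot\cdots\ot r_{p-1}.$$
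Thus $M$ is a subcomplex of the $\phi$-twisted Hochschild chains of the algebra $R$.
These chains form the sector of $R\#\langle\phi\rangle$ supported on $\phi$.

Let $\mu$ be an associative product on $R$, with unit $1$, that is colinear and
commutes with $G$ and $\phi$. We allow $\mu$ to have coefficients in a commutative
algebra. The twisted chains of $(R,\mu)$ carry the boundary $b_\mu$ and Connes'
operator $B$. For a cochain $f$ of degree $p$ in $\cO$, they also carry a Lie
derivative $L_f$, a homotopy $\Sigma_f$, and a cap product
$$\iota_f(r_0\ot\cdots\ot r_k)
=\pm\,\mu\bigl(r_0,f(r_1,\ldots,r_p)\bigr)\ot r_{p+1}\ot\cdots\ot r_k .$$
All of these are linear in $f$, and $B$, $L_f$, $\Sigma_f$ do not involve $\mu$. With
$u$ a variable of degree $-2$, they satisfy the following identities
(see~\cite{Getzler}, and~\cite{KK,Kowalzig} for the twisted case):
\begin{align}
 b_\mu=\pm L_\mu,\qquad [b_\mu,\iota_f]&=\pm\iota_{[\mu,f]},\label{cap}\\
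 [\,b_\mu+uB,\ \iota_f+u\Sigma_f\,]&=uL_f
   \qquad\text{if }[\mu,f]=0,\label{cartan}\\
 \iota_{[f,f']}&=\pm[L_f,\iota_{f'}]
   \qquad\text{on homology, for cocycles } f,f'.\label{lie}
\end{align}
The signs will not matter.

These operators, and the homotopies behind~(\ref{lie}), are built from $\tau$,
insertion of $1$, and application of $\mu$, $f$, or $f'$ to consecutive factors. Each
such operation preserves $M$. (In the language of~\cite{Kowalzig}, $M$ is a cyclic
comp module over the operad $\cO$.) So the identities hold on $M$.

\section{Lifting Connes' operator to configuration space}\label{sec:config}

Our goal in this section is to show that the map~(\ref{connes}) is onto for $F=F_n$.
This is clear for $n=1$, so assume $n\geq2$.

Let $X\subset\Sym^n(\CC)$ be the space of configurations with sum zero, stratified by
multiplicities. The open stratum has fundamental group $B_n$, and the origin is the
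closed stratum. Let $\cP$ be the category of perverse sheaves on $X$ that are smooth
along the strata, with stalks of any dimension.

\begin{thm}[Kapranov--Schechtman]\label{KS}
There is an equivalence $F\mapsto\cF$ from the category of modules to $\cP$ with the
following properties.
\begin{itemize}
\item[(a)] On the open stratum, $\cF$ is the shifted local system defined by the
$B_n$-module $F(1^n)$, twisted by the sign character.
\item[(b)] The stalk at the origin satisfies
$\mathcal H^{-j}(\cF)_0\cong\coh_{j+1}(F)$, naturally in $F$.
\end{itemize}
\end{thm}

The equivalence is the main theorem of~\cite{KS3}. Properties (a) and (b) come from
the construction of $\cF$ as a Cousin complex; see~\cite[Section~3.3]{KS1}
and~\cite{KS2}. Those papers work on $\Sym^n(\CC)=X\times\CC$, which accounts for our
shift by one.

Let $\delta$ be the skyscraper sheaf at the origin. All $\Ext$ groups below are taken
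in derived categories of sheaves. By Theorem~\ref{KS}(b) and Proposition~\ref{barQ},
the functors $\Ext^j(-,\delta)$ vanish on projective objects for $j>0$. So there is an
isomorphism of $\delta$-functors
\begin{equation}\label{extbar}
\Ext^j(\cF,\delta)\cong\coh^{j+1}(F).
\end{equation}

The group $\TT=\CC^\times$ acts on $X$ by dilation and preserves the strata.
Monodromy along its orbits is an automorphism of the identity functor of
$\cP$~\cite{Verdier}. On the open stratum, an orbit traces out the full twist, on
which the sign character is trivial. By Corollary~\ref{center}(a), the monodromy is
therefore $T$ or $T^{-1}$, according to orientation. Thus the subcategory $\cP'$ on
which $T=1$ is exactly the category of $\TT$-equivariant objects of $\cP$.

On $\cP'$ we have a second $\delta$-functor $\Ext^\bullet_\TT(-,\delta)$, computed in
the equivariant derived category~\cite{BL}. It vanishes in negative degrees and fits
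into the Gysin sequence
\begin{equation}\label{gysin}
\cdots\to\Ext^{j-2}_\TT\to\Ext^j_\TT\to\Ext^j\to\Ext^{j-1}_\TT\to\cdots .
\end{equation}

\begin{prop}\label{comparison}
For $\cF$ in $\cP'$, the forgetful map $\Ext^j_\TT(\cF,\delta)\to\Ext^j(\cF,\delta)$
factors through the map $\HC^{j+1}(F)\to\coh^{j+1}(F)$.
\end{prop}

\begin{proof}
The modules $Q'_\alpha=Q_\alpha/(T-1)Q_\alpha$ are projective generators of $\cP'$.
We claim that $\Ext^j_\TT(Q'_\alpha,\delta)=0$ for $j>0$. By
Corollary~\ref{center}(b) there is an exact sequence
$$0\longrightarrow Q_\alpha\stackrel{T-1}{\longrightarrow}Q_\alpha
\longrightarrow Q'_\alpha\longrightarrow0 .$$
If $\alpha\neq(n)$, Proposition~\ref{barQ} shows that
$\Ext^\bullet(Q'_\alpha,\delta)=0$, and the claim follows from~(\ref{gysin}).

Let $\alpha=(n)$. By Proposition~\ref{barQ} and Corollary~\ref{center}(c), the group
$\Ext^j(Q'_\alpha,\delta)$ is one-dimensional for $j=0,1$ and zero otherwise. The map
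$\Ext^1_\TT\to\Ext^1$ is injective. Its image consists of extensions lying in $\cP'$,
and these split because $Q'_\alpha$ is projective there. So $\Ext^1_\TT=0$. Then
$\Ext^1\to\Ext^0_\TT$ is an injection of one-dimensional spaces, hence bijective.
Now~(\ref{gysin}) gives $\Ext^2_\TT=0$, and by induction $\Ext^j_\TT=0$ for all
$j>0$. This proves the claim.

It follows that $\Ext^\bullet_\TT(-,\delta)$ is a universal $\delta$-functor on
$\cP'$. The identifications $\Ext^0_\TT=\coh^1=\HC^1$ therefore extend to a morphism
of $\delta$-functors $\Ext^j_\TT\to\HC^{j+1}$. Its composite with~(\ref{connes})
agrees with the forgetful map for $j=0$. By uniqueness, the two agree for all $j$.
\end{proof}

\begin{thm}\label{degeneration}
For all $n$ and $p$, the map $\HC^p(F_n)\to\coh^p(F_n)$ is onto. That is, Connes'
spectral sequence for the mixed complex $(M,b_m,B)$ degenerates at the first page.
\end{thm}

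\begin{proof}
By~(\ref{nichols}), the module $F_R$ has no nonzero submodule or quotient module
vanishing at $(1^n)$. The same holds for its summand $F_n$. By Theorem~\ref{KS}(a),
the corresponding sheaf $\cF$ is thus the intersection complex of a local system on
the open stratum. This local system has finite monodromy, and the full twist acts
trivially on it. So $\cF$ is a direct summand of the complexification of an
equivariant pure Hodge module. By Proposition~\ref{comparison}, it suffices to show
that the forgetful map is onto when $\cF$ itself is such a pure Hodge module.

Here we use a standard purity argument~\cite{Springer,Saito}. The action of $\TT$
contracts $X$ to the origin, so the stalk of $\cF$ there equals $R\Gamma(X,\cF)$.
Taking a stalk does not raise weights, and $R\Gamma$ does not lower them. Hence the
stalk is pure, and $\Ext^j(\cF,\delta)$ is pure of weight $j+w$ for a constant $w$.
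In the spectral sequence of mixed Hodge structures
$$E_2^{i,j}=\coh^i(B\TT)\ot\Ext^j(\cF,\delta)\ \Longrightarrow\
\Ext^{i+j}_\TT(\cF,\delta),$$
the term $E_2^{i,j}$ is then pure of weight $i+j+w$. So all differentials vanish, and
the edge map is onto.
\end{proof}

\section{Zero brackets}\label{sec:zero}

We next show that degeneration persists when the product of $R$ is deformed. We
consider two kinds of associative products $\mu$:
\begin{itemize}
\item[(i)] {\em infinitesimal} ones, $\mu=m+t\mu_1+\cdots+t^{N-1}\mu_{N-1}$, defined
over $\Lambda=\CC[t]/(t^N)$, with each $\mu_k$ in $\cO^2$;
\item[(ii)] {\em filtered} ones, $\mu=m+\mu_1+\mu_2+\cdots$, defined over
$\Lambda=\CC$, with $\mu_k$ in $\cO^2$ of weight $k$.
\end{itemize}
Let $H$ denote the homology of $(M,b_m)$.

\begin{prop}\label{constant}
In both cases the following hold.
\begin{itemize}
\item[(a)] The complex $(M\ot\Lambda,b_\mu)$ is homotopy equivalent over $\Lambda$ to
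$H\ot\Lambda$ with zero differential, and $B$ acts as zero on its homology.
\item[(b)] The cap product identifies $(\cO\ot\Lambda,[\mu,-])$ with the
$\Lambda$-linear dual of this complex, up to signs.
\end{itemize}
\end{prop}

\begin{proof}
(a) Choose a contraction of $(M,b_m)$ onto $H$ that preserves weight. Apply the
homological perturbation lemma to the perturbation $(b_\mu-b_m)+uB$. The resulting
series converge $u$-adically, since $b_\mu-b_m$ is divisible by $t$ in case (i) and
lowers weight in case (ii). We obtain a homotopy equivalence
$$\bigl((M\ot\Lambda)[[u]],\ b_\mu+uB\bigr)\ \simeq\
\bigl((H\ot\Lambda)[[u]],\ D\bigr).$$
The coefficients of $u^0$ and $u^1$ in $D$ are the transfers of $b_\mu$ and $B$. So it
is enough to prove that $D=0$.

Consider case (i). By Theorem~\ref{degeneration}, $D\equiv0$ modulo $t$. The cochain
$f=t\,\partial_t\mu$ satisfies $[\mu,f]=0$. By~(\ref{cap}) and~(\ref{cartan}), for a
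suitable sign the operator
$$\nabla=t\,\partial_t\pm u^{-1}(\iota_f+u\Sigma_f)$$
commutes with $b_\mu+uB$ on $(M\ot\Lambda)((u))$. It is zero modulo $t$, and it
satisfies $\nabla t=t(\nabla+1)$. Hence it is diagonalizable with eigenvalues
$0,\ldots,N-1$, and its eigenspaces are the spaces $t^k\ker\nabla$. The subcomplex
$\ker\nabla$ maps isomorphically onto the reduction modulo $t$. This gives an
isomorphism of complexes
$$\bigl((M\ot\Lambda)((u)),\ b_\mu+uB\bigr)\ \cong\
\bigl(M((u)),\ b_m+uB\bigr)\ot\Lambda .$$
Therefore $((H\ot\Lambda)((u)),D)$ is homotopy equivalent to a complex with zero
differential. Let $e$ be such an equivalence and $e'$ a homotopy inverse. Then
$e'e=1+[D,h]$ for some $h$. This is the identity modulo $t$, so $e$ is injective.
Since $eD=0$, we get $D=0$.

In case (ii), the product $m+\sum t^k\mu_k$ is associative. Let $D_t$ be the
differential obtained from it. The coefficient of $t^k$ in $D_t$ lowers weight by
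$k$, and $D$ is the sum of these coefficients. They all vanish, by case (i) for every
$N$.

(b) Since $M_0=\CC$, the cap product pairs $\cO^p\ot\Lambda$ with $M_p\ot\Lambda$.
For $\mu=m$ this is the duality of Section~\ref{sec:sector}. In general it differs
from that duality by terms of higher order in $t$ or in weight. So it still
identifies $\cO^p\ot\Lambda$ with the dual of $M_p\ot\Lambda$. By (a), the homology
in degree $0$ is $\Lambda$, and so $b_\mu$ is zero on $M_1\ot\Lambda$.
Now~(\ref{cap}) shows that $[\mu,-]$ is dual to $\pm b_\mu$.
\end{proof}

Below, $\gr L$ denotes the graded Hopf algebra of the coradical filtration of $L$.

\begin{thm}\label{zerobracket}
Let $L=A^\sigma$ be any cocycle deformation of $A=\Nic(V)\#G$. Then the bracket on
$\coh^\bullet(L,\CC)$ is zero, and $\coh^p(L,\CC)\cong\coh^p(\gr L,\CC)$ for all $p$.
\end{thm}

\begin{proof}
The weight zero component $\psi$ of $\sigma$ is a Hopf 2-cocycle, and
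$\gr L=A^\psi$. This Hopf algebra has the same graded coalgebra as $A$. It is
generated in weights $0$ and $1$, because $\psi$ only rescales products of elements
that are homogeneous for the two $\CC G$-coactions. So $A^\psi=\Nic(V')\#G$ for some
$V'$. Replacing $A$ by $A^\psi$, we may assume that $m_\sigma-m$ has only components
of positive weight.

Then $m_\sigma-m$ is a Maurer--Cartan element of the pronilpotent differential graded
Lie algebra of cochains of positive weight. By Lemma~\ref{model} and the invariance
of deformation functors under quasi-isomorphism~\cite{GoldmanMillson}, $m_\sigma$ is
gauge equivalent to $\Theta^*\mu$ for a filtered product $\mu$. Gauge equivalent
products are isomorphic through a colinear map. The inclusion of $(\cO,[\mu,-])$ in
$(C^\bullet(A),[\Theta^*\mu,-])$ is a quasi-isomorphism, as one sees from the complete
filtration by weight. By Lemma~\ref{twisted}, the complex $(\cO,[\mu,-])$ therefore
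computes $\coh^\bullet(L,\CC)$ with its bracket.

Proposition~\ref{constant} now identifies $\coh^p(L,\CC)$ with the dual of $H_p$,
which is $\coh^p(A,\CC)$. Let $f$ and $f'$ be cocycles. By~(\ref{cartan}), we have
$L_f=[B,\iota_f]$ on homology, and this is zero since $B$ is. By~(\ref{lie}),
$\iota_{[f,f']}$ is zero on homology. By Proposition~\ref{constant}(b), the class of
$[f,f']$ is zero.
\end{proof}

\begin{cor}\label{abelian}
Let $L$ be a finite dimensional pointed Hopf algebra over $\CC$ whose group of
grouplike elements is abelian. Then the brackets on $\coh^\bullet(L,\CC)$ and on
$\coh^\bullet(L^*,\CC)$ are zero. Moreover,
$\dim\coh^p(L,\CC)=\dim\coh^p(\gr L,\CC)$ for all $p$.
\end{cor}

\begin{proof}
By~\cite{Angiono}, $\gr L$ has the form $A=\Nic(V)\#G$. By~\cite{AG}, $L$ is a cocycle
deformation of $A$. So Theorem~\ref{zerobracket} applies to $L$.

The categories of modules over $L^*$ and over $A^*$ are then monoidally equivalent.
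Exact monoidal equivalences preserve the bracket~\cite{KW}. Since $G$ is abelian,
$A^*$ is the skew group algebra of a Nichols algebra over the character group of $G$.
So the theorem applies to $A^*$ as well.
\end{proof}

\begin{remark}\label{sharp}
The coordinate ring of the Heisenberg group is a connected graded Hopf algebra. Its
first cohomology is the Heisenberg Lie algebra, with its nonzero bracket. So
Theorem~\ref{zerobracket} fails for general graded Hopf algebras in place of
$\Nic(V)$. In characteristic $p$, the first Frobenius kernel of the same group gives a
finite dimensional pointed example. So Corollary~\ref{abelian} fails in positive
characteristic.
\end{remark}

\section{Hopf 2-cocycles and liftings}\label{sec:lift}

We now turn to higher obstructions and to the construction of Hopf algebras.

\begin{thm}\label{integrate}
Every infinitesimal product over $\CC[t]/(t^N)$, with $N\geq2$, extends to one over
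$\CC[t]/(t^{N+1})$. If each $\mu_k$ has weight $k$, we may choose $\mu_N$ of weight
$N$. In particular, every class in $\coh^2(\Nic(V)\#G,\CC)$ is represented by the
term $\lambda$ of a formal Hopf 2-cocycle $\ep+t\lambda+t^2\lambda_2+\cdots$.
\end{thm}

\begin{proof}
Regard $\mu$ as a polynomial in $t$ and write $[\mu,\mu]\equiv t^No$ modulo
$t^{N+1}$. Then $o$ is a 3-cocycle in $\cO$, and $\mu$ extends exactly when $o$ is a
coboundary. Differentiating gives
$$2\,[\mu,\partial_t\mu]\equiv N\,t^{N-1}o\pmod{t^N}.$$
Thus $\partial_t\mu$ is a cocycle modulo $t^{N-1}$. The obstruction to lifting its
class to a class modulo $t^N$ is the class of $\frac N2\,o$.

By Proposition~\ref{constant}, the complex $(\cO\ot\Lambda,[\mu,-])$ is homotopy
equivalent over $\Lambda$ to $H^*\ot\Lambda$ with zero differential. So every class
lifts, and $o$ is a coboundary. In the homogeneous case $o$ has weight $N$, and we
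may take a primitive of weight $N$. For the last statement, represent the class in
$\cO^2$ by Lemma~\ref{model}, extend $m+t\mu_1$ to all orders, and apply
$\ep\circ\Theta^*$.
\end{proof}

In the homogeneous case we may set $t=1$. We obtain a filtered product $\mu$ on $R$,
and hence a Hopf 2-cocycle $\sigma=\ep\circ\Theta^*\mu$ on $A$. At each weight $k$ we
are free to change $\mu_k$ by any 2-cocycle of weight $k$ and then continue.

Write $R=\mathsf T/I$, where $\mathsf T$ is the tensor algebra on $V$. The
Yetter--Drinfeld module of {\bf minimal relations} is
$$\Rel(V)=I/(VI+IV)\cong\Tor_2^R(\CC,\CC).$$
A 2-cocycle $\lambda$, viewed as a functional, takes the value
$\lambda(r)=\sum\lambda(v_i,r_i)$ on a relation $r=\sum v_ir_i$ with $v_i$ in $V$.
This identifies the weight $k$ part of $\coh^2(A,\CC)$ with
$\Hom_G(\Rel(V)_k,\CC)$.

\begin{example}
Let $G$ be the symmetric group on $d$ letters. Let $V$ be spanned by elements
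$x_{ij}=-x_{ji}$ of degree $(ij)$, with $G$ permuting the indices. Then $\Nic(V)$ is a
quotient of the Fomin--Kirillov algebra, with the same quadratic relations. For any
scalars $\alpha$ and $\beta$, the right sides of
$$x_{ij}^2=\alpha,\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=\beta,\qquad
x_{ij}x_{kl}-x_{kl}x_{ij}=0$$
(with distinct indices) define an invariant functional on $\Rel(V)_2$. By
Theorem~\ref{integrate}, for every $d$ there is a filtered algebra that satisfies
these relations and has associated graded algebra $\Nic(V)$. The argument needs no
knowledge of the higher relations of $\Nic(V)$.
\end{example}

\begin{thm}\label{liftings}
Suppose there is no nonzero morphism $\Rel(V)\to V$ of Yetter--Drinfeld modules. Then
every Hopf algebra $L$ with $\gr L\cong\Nic(V)\#G$ is a cocycle deformation of
$\Nic(V)\#G$.
\end{thm}

\begin{proof}
Let $U=\mathsf T\#G$, and let $\pi_0:U\to A$ be the quotient map. Choose a $G$-stable
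copy of $V$ among the skew-primitive elements of $L$. This gives a surjective Hopf map
$U\to L$ whose associated graded map is $\pi_0$; see~\cite{AAGMV}. Let
$J\subset U[t]$ be the homogenization of its kernel, with $t$ of weight $1$. Then $J$
is a Hopf ideal, $J\cap tU[t]=tJ$, and $J/tJ=I\#G$.

Given a filtered product $\mu$, let $\sigma=\ep\circ\Theta^*\mu$. There is a Hopf map
$U\to A^\sigma$ that is the identity on $V$ and on $G$. Let $\pi_\mu:U[t]\to A[t]$ be
its homogenization. We construct $\mu$ one weight at a time so that $\pi_\mu(J)=0$.
This yields a filtered Hopf map $L\to A^\sigma$ that is an isomorphism on associated
graded algebras, and hence an isomorphism.

Suppose $\pi_\mu(J)\subset t^kA[t]$, as holds for $k=1$ and any $\mu$. Dividing by
$t^k$ and reducing modulo $t$ gives a $U$-bimodule map $\zeta:I\#G\to A$ that lowers
weight by $k$. Since $\pi_\mu$ is a coalgebra map,
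$$\Delta\zeta(r)=(\zeta\ot\pi_0+\pi_0\ot\zeta)\,\Delta r .$$
Let $\ell$ be a weight such that $\zeta$ vanishes in all lower weights. Then $\zeta$
kills $(VI+IV)_\ell$. For $r$ in $I_\ell$ of $G$-degree $g$, the formula reduces to
$$\Delta\zeta(r)=\zeta(r)\ot1+\overline g\ot\zeta(r).$$
The solutions of this equation in $A$ form the space $\CC(1-\overline g)\oplus V_g$,
by~(\ref{nichols}). If $\ell=k+1$, then $\zeta$ therefore induces a Yetter--Drinfeld
morphism $\Rel(V)_\ell\to V$, which is zero by hypothesis. If $\ell>k+1$, then $\zeta$
is zero on $I_\ell$. By induction on $\ell$, we conclude that $\zeta=0$ as soon as
$\zeta$ vanishes on $I_k$.

On $I_k$ we have $\zeta(r)=\lambda(r)(1-\overline g)$ for a $G$-invariant functional
$\lambda$ on $\Rel(V)_k$, which we take to be zero in $G$-degree $1$. Represent
$\lambda$ by a cocycle of weight $k$ in $\cO^2$. By Theorem~\ref{integrate}, there is
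a filtered product $\mu'$ with $\mu'_i=\mu_i$ for $i<k$ and $\mu'_k=\mu_k-\lambda$.

The maps $\pi_{\mu'}$ and $\pi_\mu$ agree modulo $t^k$. For $a,b$ in $R$ of total
weight $k$ and total $G$-degree $g$, passing from $\mu$ to $\mu'$ changes the product
$ab$ in the cocycle deformation by $-\lambda(a,b)(1-\overline g)$. Products of smaller
total weight are unchanged. So the map $\zeta'$ attached to $\mu'$ vanishes on $I_k$.
Hence $\zeta'=0$, that is, $\pi_{\mu'}(J)\subset t^{k+1}A[t]$. Each $\mu_k$ is changed
only finitely often, so the process converges to the required $\mu$.
\end{proof}

In the simplest case, the hypothesis can be read off from the weights of the
relations.

\begin{cor}
Suppose $\theta$ acts on $V$ by a scalar $q$, as it does when $V$ is simple. If
$q^{k-1}\neq1$ whenever $\Nic(V)$ has a minimal relation of weight $k$, then every
lifting of $\Nic(V)\#G$ is a cocycle deformation.
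\end{cor}

\begin{proof}
By~(\ref{phi}) and Corollary~\ref{center}(c), $\theta$ acts on $\Rel(V)_k$ as $\phi$
does, namely by $q^k$. Morphisms of Yetter--Drinfeld modules commute with $\theta$.
So there is no nonzero morphism $\Rel(V)_k\to V$.
\end{proof}

\begin{remark}
For finite dimensional Nichols algebras of diagonal type, the hypothesis of
Theorem~\ref{liftings} was verified by Angiono, Kochetov, and Mastnak~\cite{AKM}. In
that case we recover the theorem of~\cite{AG} for group algebras. Some hypothesis is
needed in general: the enveloping algebra of a nonabelian Lie algebra $V$ is a lifting
of the polynomial ring on $V$, but it is not a cocycle deformation of it.
\end{remark}

\end{document}
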